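\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{remark}{Remark}

\renewcommand{\Pr}{{\sf Pr}}
\newcommand{\E}{{\sf E}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{A short proof of the limit law for the maximum number\\ of symmetric extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vakhrushev and Zhukovskii found the limit distribution of the maximum number of symmetric extensions in the binomial random graph with constant edge probability. We give a short proof of their theorem from two textbook facts, the de Moivre--Laplace theorem and the bounded differences inequality. We show that, conditionally on a set having an extremely large common neighbourhood, with high probability no set overlapping it has one. A coupling then gives the joint law of all the largest common neighbourhoods at once. No earlier result on maximum degrees or common neighbours is assumed.
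\end{abstract}

\section{Introduction}

The maximum degree of $G(n,p)$, suitably centred and scaled, has a Gumbel limit. Bollob\'as~\cite{Bol} proved this for constant $p$, and Ivchenko~\cite{Iv} treated $p\to0$. Bollob\'as computed the factorial moments of the number of vertices of large degree; a proof by the Stein--Chen method was later given by Malinovsky~\cite{Mal}.

The maximum number of common neighbours of $k\geq2$ vertices is harder to handle, because the number of $k$-sets exceeding the relevant level may have unbounded variance. Rodionov and Zhukovskii~\cite{RZ} obtained the Gumbel limit by combining a truncated second moment computation with a Janson-type inequality. Isaev, Rodionov, Zhang and Zhukovskii~\cite{IRZZ} shortened the argument by means of a general bound on the probability that none of a family of events occurs. They also settled the case of cliques containing a given vertex.

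These statistics are instances of Spencer's extension counts~\cite{Sp}. Let $H$ be a graph with a non-empty ordered set of \emph{roots} $R$, and let $S=V(H)\setminus R$. For a tuple $T$ of $|R|$ distinct vertices of $G(n,p)$, consider the injections $V(H)\to[n]$ that take $R$ to $T$ in order and take every edge of $H$ not inside $R$ to an edge of $G(n,p)$. Their images are the \emph{$(R,H)$-extensions} of $T$. The number $X(T)$ of extensions is the number of these injections divided by $\gamma$, the number of automorphisms of $H$ that fix every root.

Following Vakhrushev and Zhukovskii~\cite{VZ}, call $(R,H)$ \emph{symmetric} if $R$ is partitioned into classes so that the roots adjacent to any given vertex of $S$ form either a class or the empty set. Call it \emph{fully grounded} if every root has a neighbour in $S$. All the statistics above come from rooted graphs with one class. A path of length at least three, rooted at its ends, has two classes.

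Fix a symmetric fully grounded $(R,H)$ and a constant $p\in(0,1)$. We keep the notation of~\cite{VZ}. The class sizes are $k_1<\ldots<k_r$, and $m_i$ classes have size $k_i$. The $j$th class of size $k_i$ is joined to $g_{i,j}$ vertices of $S$, where $g_{i,1}\geq\ldots\geq g_{i,m_i}\geq1$. The set $S$ spans $f$ edges, and $s$ of its vertices are joined to no root. Put $g_i=\sum_j g_{i,j}$, $g=\sum_i g_i$, $K=\sum_i k_ig_i$, and
$$
\beta_k=\sqrt{\frac{1-p^k}{kp^k}},\qquad
c_{n,k}=k\beta_k\left(1-\frac{\ln(k!)}{2k\ln n}-\frac{\ln[4\pi k\ln n]}{4k\ln n}\right),\qquad
\mu_n=\frac{n^{s+g}p^{f+K}}{\gamma}.
$$

\begin{theorem}[S. Vakhrushev, M. Zhukovskii~\cite{VZ}]\label{th:main}
Let
$$
a_n=\mu_n\left(1+\sqrt{\frac{2\ln n}{n}}\,\sum_{i=1}^r g_i\,c_{n,k_i}\right),\qquad b_n=\frac{\mu_n}{\sqrt{2n\ln n}}.
$$
Then
$$
\frac{\max_T X(T)-a_n}{b_n}\xrightarrow{d}\sum_{i=1}^r\beta_{k_i}\sum_{j=1}^{m_i}g_{i,j}\,\eta_{i,j},
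$$
where the vectors $(\eta_{i,1},\ldots,\eta_{i,m_i})$, $i\in[r]$, are independent, and the $i$th has density
\begin{equation}\label{eq:density}
e^{-x_1-\ldots-x_{m_i}}\,e^{-e^{-x_{m_i}}}\,\mathbf 1(x_1\geq\ldots\geq x_{m_i}).
\end{equation}
\end{theorem}

\begin{remark}
Two constants differ from those printed in the arXiv version of~\cite{VZ}.

(a) When $a_n$ is multiplied out, its $i$th summand contains $p^{K-k_i}\sqrt{k_ip^{k_i}(1-p^{k_i})}$, whereas~\cite{VZ} has $p^{k_i(g_i-1)}$ in place of $p^{K-k_i}$. These agree for $r=1$. For $r\geq2$ the printed exponent is a slip in expanding a product in~\cite[Section 4.1]{VZ}. It has to be corrected, as it shifts $a_n$ by an amount of order $b_n\ln n$.

(b) In~\cite{VZ} the denominator $\gamma$ is written as $\prod g_{i,j}!$. The two numbers coincide in all the examples given there, though not for every $H$. This is only a matter of normalising the count: our proof holds verbatim with any positive constant in the role of $\gamma$.
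\end{remark}

Let us describe the method. As in~\cite{IRZZ,VZ}, we reduce the problem to the largest common neighbourhoods of sets of sizes $k_1,\ldots,k_r$. The main work is to find their joint law and to show that the sets attaining them are disjoint. In~\cite{VZ} this rests on the theorem and the second moment estimates of~\cite{RZ}, the FKG inequality, the bound of~\cite{IRZZ}, a further analysis of overlapping pairs, and a separate computation of the joint density.

Here all of that is replaced by Lemma~\ref{lm:overlap} and one coupling. We force one set to have a large common neighbourhood, and show that with high probability (whp) this adds exactly one extreme set to the graph. Since the statement is needed only in probability, the unbounded variance never enters, and nothing has to be truncated.

The coupling is the size-bias coupling of the Stein--Chen method~\cite{BHJ}. Deducing a Poisson limit from tightness and the relation between consecutive probabilities is the approach of Pianoforte and Schulte~\cite{PS}; we include the few lines that we need. Three ingredients are already present in~\cite{RZ}: treating two overlapping sets through their intersection, separating disjoint sets by deleting one of them, and an inequality equivalent to~\eqref{eq:mono} below.

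Section~\ref{sc:pre} contains the two quoted facts and the notation. Section~\ref{sc:joint} deals with common neighbourhoods, and Theorem~\ref{th:main} is deduced in Section~\ref{sc:proof}. In Section~\ref{sc:further} we discuss $m$th maxima and what remains open.

\section{Preliminaries}\label{sc:pre}

\begin{claim}[de Moivre--Laplace, see {\cite[Section VII.6]{Fe}}]\label{cl:ml}
Let $q\in(0,1)$ be fixed, and let $M,z\to\infty$ with $z=o(M^{1/6})$. Then
$$
\Pr\left(\Bin(M,q)>Mq+z\sqrt{Mq(1-q)}\right)\sim\frac{e^{-z^2/2}}{z\sqrt{2\pi}}.
$$
\end{claim}

\begin{claim}[C. McDiarmid~\cite{McD}]\label{cl:bd}
Let $F$ be a function of $M$ independent random variables, and suppose that changing any one of them changes $F$ by at most $c$. Then $\Pr(|F-\E F|\geq t)\leq2\exp\left[-2t^2/(Mc^2)\right]$ for all $t>0$.
\end{claim}

For a $k$-set $U\subset[n]$, let $N(U)$ be the set of its common neighbours and let $\deg(U)=|N(U)|$. Put $\varepsilon_n=\sqrt{2\ln n/n}$. We measure $\deg(U)$ on a coarse scale $\theta$ and on a fine scale $\xi$, defined by
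\begin{equation}\label{eq:scales}
\deg(U)=np^k\bigl(1+\varepsilon_n\theta(U)\bigr),\qquad \theta(U)=c_{n,k}+\frac{\beta_k}{2\ln n}\,\xi(U).
\end{equation}
Thus bounded values of $\xi(U)$ correspond to $\theta(U)=k\beta_k+o(1)$, and a bounded change in $\deg(U)$ changes $\xi(U)$ by $o(1)$.

If $x_n\to x\in\mathbb R$, then
\begin{equation}\label{eq:tail}
\binom nk\Pr(\xi(U)>x_n)\to e^{-x}.
\end{equation}
Indeed, $\deg(U)$ has distribution $\Bin(n-k,p^k)$, and Claim~\ref{cl:ml} applies with
$$
z=\sqrt{2k\ln n}+\frac{x_n-\ln(k!)-\frac12\ln[4\pi k\ln n]}{\sqrt{2k\ln n}}+O(n^{-1/2}).
$$
For this $z$ we have $e^{-z^2/2}\sim k!\,n^{-k}e^{-x}\sqrt{4\pi k\ln n}$ and $z\sqrt{2\pi}\sim\sqrt{4\pi k\ln n}$.

Finally, $\beta_k^2$ is $p^{-1}-1$ times the average of $1,p^{-1},\ldots,p^{-(k-1)}$. Hence
\begin{equation}\label{eq:mono}
\beta_1<\beta_2<\beta_3<\ldots
\end{equation}

\section{Joint distribution of maxima}\label{sc:joint}

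We first show that an extreme set is not overlapped by another one, and then derive the limit law from this.

\subsection{Overlapping sets}

\begin{lemma}\label{lm:overlap}
Fix $k,\ell\in\mathbb N$, $y\in\mathbb R$ and a $k$-set $U$. Conditionally on $\xi(U)>y$, whp every $\ell$-set $V\neq U$ that meets $U$ satisfies $\xi(V)\leq y$.
\end{lemma}

\begin{proof}
We work conditionally on $\xi(U)>y$. By~\eqref{eq:tail}, the conditional probability of $\xi(U)>x$ tends to $e^{y-x}$ for each $x>y$. So $\xi(U)$ is bounded in probability, and $\theta(U)\to k\beta_k$ in probability. Note also that $\xi(V)>y$ requires $\theta(V)>\ell\beta_\ell-o(1)$.

\smallskip
\emph{Subsets of $U$.} Let $I\subseteq U$ have size $j\geq1$. Given $N(U)$, the vertices outside $U\cup N(U)$ belong to $N(I)$ independently, each with probability $q=(p^j-p^k)/(1-p^k)$. Hence, up to an error of at most $k$, $\deg(I)$ is $\deg(U)+\Bin(n-k-\deg(U),q)$. This variable has variance at most $n$ and, since $q+(1-q)p^k=p^j$, mean
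$$
np^j+(1-q)\bigl(\deg(U)-np^k\bigr)+O(1).
$$
As $n\varepsilon_n\gg\sqrt n$, Chebyshev's inequality shows that $\theta(I)-(1-q)p^{k-j}\theta(U)\to0$ in probability. Here
$$
(1-q)p^{k-j}=\frac{p^{-j}-1}{p^{-k}-1}=\frac{j\beta_j^2}{k\beta_k^2},
$$
so that
\begin{equation}\label{eq:subset}
\theta(I)\to j\beta_j\cdot\frac{\beta_j}{\beta_k}\quad\text{in probability.}
\end{equation}
By~\eqref{eq:mono}, this limit is at most $j\beta_j$, and it is strictly smaller when $j<k$. This proves the assertion for the boundedly many sets $V\subsetneq U$.

\smallskip
\emph{Other sets.} It remains to fix $I\subseteq U$ of size $j$, where $1\leq j<\ell$, and to treat the at most $n^{\ell-j}$ sets $V$ with $V\cap U=I$. Let $\delta>0$ be a small constant. By~\eqref{eq:subset}, whp
$$
\deg(I)\leq M:=\left\lfloor np^j\bigl(1+\varepsilon_n(j\beta_j+\delta)\bigr)\right\rfloor .
$$
Reveal all edges meeting $U$, and suppose that this bound holds. The other edges are still present independently with probability $p$. A common neighbour of $V$ outside $U$ is a vertex of $N(I)$ joined to all $\ell-j$ vertices of $V\setminus U$. Therefore $\deg(V)$ is stochastically dominated by $k+\Bin(M,p^{\ell-j})$. This variable has mean $np^\ell(1+\varepsilon_n(j\beta_j+\delta))+O(1)$, and its variance is asymptotic to
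$$
np^\ell(1-p^{\ell-j})=np^{2\ell}(\ell\beta_\ell^2-j\beta_j^2).
$$
To have $\xi(V)>y$, it must exceed its mean by $np^\ell\varepsilon_n(\ell\beta_\ell-j\beta_j-\delta-o(1))$. By Claim~\ref{cl:ml}, this has probability at most $n^{-\rho(\delta)+o(1)}$, where
$$
\rho(\delta)=\frac{(\ell\beta_\ell-j\beta_j-\delta)^2}{\ell\beta_\ell^2-j\beta_j^2}.
$$
The identity
$$
(\ell\beta_\ell-j\beta_j)^2=(\ell-j)(\ell\beta_\ell^2-j\beta_j^2)+j\ell(\beta_\ell-\beta_j)^2
$$
and~\eqref{eq:mono} give $\rho(0)>\ell-j$. Thus $\rho(\delta)>\ell-j$ for small $\delta$, and the union bound over $V$ completes the proof.
\end{proof}

\subsection{The largest common neighbourhoods}

For $i\in[r]$, list the $k_i$-sets as $U_{i,1},U_{i,2},\ldots$ in non-increasing order of $\deg$, breaking ties arbitrarily. Put $\xi_{i,j}=\xi(U_{i,j})$.

\begin{claim}\label{cl:joint}
The vector $(\xi_{i,j})_{i\in[r],j\in[m_i]}$ converges in distribution to $(\eta_{i,j})_{i\in[r],j\in[m_i]}$. Moreover, whp the sets $U_{i,j}$, $i\in[r]$, $j\in[m_i]$, are pairwise disjoint.
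\end{claim}

\begin{proof}
Fix reals $y_1<\ldots<y_d$ and let $y_{d+1}=\infty$. Say that a set $V$ has \emph{type} $\tau=(i,t)\in[r]\times[d]$ if $|V|=k_i$ and $y_t<\xi(V)\leq y_{t+1}$. Let $W_\tau$ be the number of sets of type $\tau$, and let $W=(W_\tau)_\tau$. By~\eqref{eq:tail},
$$
\E W_\tau\to\lambda_\tau:=e^{-y_t}-e^{-y_{t+1}}>0 .
$$

\emph{The coupling.} Fix $\tau=(i,t)$ and a $k_i$-set $U$. The event $B$ that $U$ has type $\tau$ depends only on the edges meeting $U$. Starting from $G=G(n,p)$, resample these edges, independently of $G$, from their conditional law given $B$. The resulting graph $G'$ is distributed as $G$ conditioned on $B$. Whp the following three statements hold.

\begin{enumerate}
\item In $G$, no set meeting $U$ has a type. Indeed, $O(n^{\ell-1})$ sets of size $\ell$ meet $U$, and each has a type with probability $O(n^{-\ell})$.

\item In $G'$, no set meeting $U$ has a type, except for $U$ itself. This is Lemma~\ref{lm:overlap} with $y=y_1$, because $B$ is a subevent of $\{\xi(U)>y_1\}$ whose conditional probability is bounded away from zero.

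\item No set $V$ disjoint from $U$ gains, loses or changes its type. Indeed, resampling changes $\deg(V)$ by at most $k_i$. So for such a $V$ the value of $\xi(V)$ in $G$ would lie within a deterministic distance $o(1)$ of one of $y_1,\ldots,y_d$. By~\eqref{eq:tail}, the expected number of these sets tends to $0$.
\end{enumerate}

Consequently $W(G')=W(G)+e_\tau$ whp, where $e_\tau$ is the unit vector with coordinate $\tau$ equal to $1$.

\smallskip
\emph{The Poisson limit.} For a fixed vector $w$ of non-negative integers, the symmetry between $k_i$-sets and the coupling give
\begin{align*}
(w_\tau+1)\Pr(W=w+e_\tau)&=\E\bigl[W_\tau\mathbf 1(W=w+e_\tau)\bigr]\\
&=\binom n{k_i}\Pr(B)\,\Pr(W=w+e_\tau\mid B)=\lambda_\tau\Pr(W=w)+o(1).
\end{align*}
By induction on $\sum_\tau w_\tau$,
$$
\Pr(W=w)=\Pr(W=0)\prod_\tau\frac{\lambda_\tau^{w_\tau}}{w_\tau!}+o(1).
$$
Sum this over all $w$ with $\sum_\tau w_\tau\leq L$. The left-hand side becomes $1-O(1/L)$, by Markov's inequality. Letting first $n$ and then $L$ tend to infinity, we get $\Pr(W=0)\to e^{-\sum_\tau\lambda_\tau}$. So the $W_\tau$ converge jointly to independent Poisson variables with means $\lambda_\tau$.

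\smallskip
\emph{Order statistics.} Take $r$ independent Poisson processes on $\mathbb R$ with intensity $e^{-x}dx$, and let $\eta_{i,j}$ be the $j$th largest point of the $i$th one. The numbers $e^{-\eta_{i,1}}<e^{-\eta_{i,2}}<\ldots$ are the arrival times of a Poisson process of rate $1$. The first $m$ arrival times have density $e^{-t_m}$ on $0<t_1<\ldots<t_m$, and the substitution $t_j=e^{-x_j}$ gives~\eqref{eq:density}.

Given reals $x_{i,j}$, let $y_1,\ldots,y_d$ be their distinct values. The inequality $\xi_{i,j}\leq x_{i,j}$ says that fewer than $j$ sets of size $k_i$ have $\xi>x_{i,j}$, which is a condition on $W$. The inequality $\eta_{i,j}\leq x_{i,j}$ is the same condition on the numbers of points of the processes in the intervals $(y_t,y_{t+1}]$. These numbers have the limit law of $W$. Hence the joint distribution function of the $\xi_{i,j}$ converges to that of the $\eta_{i,j}$.

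\smallskip
\emph{Disjointness.} Fix $y$, and consider only sets of sizes $k_1,\ldots,k_r$. By~\eqref{eq:tail} and Lemma~\ref{lm:overlap}, the expected number of sets with $\xi>y$ that meet another such set is $o(1)$. So two of the $U_{i,j}$, $j\in[m_i]$, meet with probability at most $\Pr(\min_i\eta_{i,m_i}\leq y)+o(1)$. Now let $y\to-\infty$.
\end{proof}

\section{Proof of the main result}\label{sc:proof}

For a tuple $T$, let $A_{i,j}\subseteq T$ be the image of the $j$th class of size $k_i$, and put
$$
L(T)=\sum_{i=1}^r\beta_{k_i}\sum_{j=1}^{m_i}g_{i,j}\,\xi(A_{i,j}).
$$
We show that the rescaled $X(T)$ is uniformly close to $L(T)$, and then maximise $L(T)$.

\subsection{Linearisation of the number of extensions}

Let $v=|S|=s+g$. Fix $T$ and reveal the edges meeting it. Exactly $n^s\prod_{i,j}\deg(A_{i,j})^{g_{i,j}}$ maps $S\to[n]$ respect all the edges between $R$ and $S$. All but $O(n^{v-1})$ of them are injective and avoid $T$, and each of those respects the edges inside $S$ with probability $p^f$. By~\eqref{eq:scales}, the conditional expectation of $X(T)$ is therefore
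$$
\mu_n\prod_{i,j}\bigl(1+\varepsilon_n\theta(A_{i,j})\bigr)^{g_{i,j}}+O(n^{v-1}).
$$

There are fewer than $n^2$ unrevealed pairs of vertices, and switching one of them changes $X(T)$ by $O(n^{v-2})$. By Claim~\ref{cl:bd}, $X(T)$ is within $n^{v-1}\ln n$ of its conditional expectation with probability $1-e^{-\Omega(\ln^2n)}$. The same claim, applied to the binomial variable $\deg(A_{i,j})$, gives $|\theta(A_{i,j})|\leq\ln n$ with probability $1-e^{-\Omega(\ln^2n)}$. There are at most $n^{|R|}$ tuples, so whp these bounds hold for all $T$. Since $\mu_n=\Theta(n^v)$, expanding the product then gives
$$
X(T)=\mu_n\Bigl(1+\varepsilon_n\sum_{i,j}g_{i,j}\,\theta(A_{i,j})+O\Bigl(\frac{\ln^3n}{n}\Bigr)\Bigr).
$$
Substitute the second formula of~\eqref{eq:scales}, and note that $\mu_n\varepsilon_n/(2\ln n)=b_n$ and $\mu_n\ln^3n/n=o(b_n)$. We obtain that whp
\begin{equation}\label{eq:linear}
\frac{X(T)-a_n}{b_n}=L(T)+o(1)\quad\text{uniformly over all }T.
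\end{equation}

\subsection{Maximisation}

For each $i$, the sets $A_{i,1},\ldots,A_{i,m_i}$ are distinct $k_i$-sets, so the $j$th largest of their values $\xi$ is at most $\xi_{i,j}$. As $g_{i,1}\geq\ldots\geq g_{i,m_i}>0$, the rearrangement inequality gives
$$
L(T)\leq\sum_{i=1}^r\beta_{k_i}\sum_{j=1}^{m_i}g_{i,j}\,\xi_{i,j}
$$
for every $T$. By Claim~\ref{cl:joint}, whp the sets $U_{i,j}$ are disjoint. They are then the classes of some tuple $T$, and equality holds for this tuple. By the same claim, the right-hand side converges in distribution to $\sum_i\beta_{k_i}\sum_jg_{i,j}\eta_{i,j}$. Together with~\eqref{eq:linear}, this proves Theorem~\ref{th:main}. \qed

\section{Further questions}\label{sc:further}

It is asked in~\cite[Section 5]{VZ} how the $m$th largest number of symmetric extensions behaves. The argument above answers this too. Identify tuples with the same classes $A_{i,j}$, as they have the same $X(T)$. Then the $m$th largest value of $(X(T)-a_n)/b_n$ converges in distribution to the $m$th largest of the sums
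$$
\sum_{i=1}^r\beta_{k_i}\sum_{j=1}^{m_i}g_{i,j}\,\eta_{i,\pi_i(j)},
$$
taken over all choices of injections $\pi_i\colon[m_i]\to[m_i+m-1]$, $i\in[r]$. Here $\eta_{i,j}$ are the Poisson points from Section~\ref{sc:joint}.

To see this, extend $L$ to systems of distinct, not necessarily disjoint, classes. A class of size $k_i$ that is not among $U_{i,1},\ldots,U_{i,m_i+m-1}$ can be replaced by any of at least $m$ unused sets from this list. Each replacement lowers the rank of the class and does not decrease $L$. So the $m$ largest values of $L$ are attained within these lists. It remains to apply~\eqref{eq:linear}, and Claim~\ref{cl:joint} with $m_i+m-1$ in place of $m_i$.

The linearisation in Section~\ref{sc:proof} does not really need symmetry. For a general rooted graph it gives a linear form in the values $\theta(A)$, where $A$ runs over the non-empty sets of roots adjacent to a vertex of $S$. These sets may overlap, and Lemma~\ref{lm:overlap} shows that overlapping sets are whp not extreme simultaneously. The maximisation is then a different problem, which we do not solve here. We have also not considered $p\to0$; for rooted trees in that regime see~\cite{AGSW}.

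\end{document}
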